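\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g_2}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cu}{cu}

\begin{document}

\title{The curvature component $W_{77}$ of closed $G_2$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A closed $G_2$ structure whose Weyl tensor has no $77$-dimensional
  component is shown to be conformally flat. No global assumption is
  needed. The structure is therefore locally one of three known
  examples, and it is flat when complete. This removes the hypothesis
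  $W_{64}=0$ from a theorem of Cleyton and Ivanov and makes it local.
  As an application, the full curvature of a closed $G_2$ structure is
  bounded in terms of $W_{77}$ and its first derivative.
\end{abstract}

\maketitle

\section{Introduction}

A $G_2$ structure on a $7$-manifold $M$ is a positive three-form
$\phi$. It determines a metric $g$ and a canonical connection $D$
preserving $\phi$. Under $G_2$ the Weyl tensor of $g$ splits as
$W=W_{77}+W_{64}+W_{27}$, where subscripts indicate
dimensions~\cite{Br,CI}. If $d\phi=0$, the intrinsic torsion is a
single two-form $\tau$. The Ricci tensor, $W_{27}$ and $W_{64}$ are
then algebraic expressions in $\tau$ and $D\tau$. The component
$W_{77}$ is not, since it is the whole curvature when $\tau=0$. We ask
what $W_{77}$ alone can say about the torsion.

Cleyton and Ivanov~\cite[Theorem~1.1]{CI} proved two rigidity
statements for closed $G_2$ structures on compact manifolds: $W_{27}=0$
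forces $\tau=0$, and $W_{77}=W_{64}=0$ forces $g$ to be flat. Both come
from integral formulas. Ball~\cite{Ball1} later dispensed with
compactness, assuming that all three components vanish. He showed that
a conformally flat closed $G_2$ structure is, up to scale, locally
equivalent to one of three explicit examples, and is flat if
complete. The splitting of $W$ has recently been applied to extremally
Ricci pinched structures~\cite{Ke} and to the Laplacian
flow~\cite{LLZ}.

For $W_{77}=0$ alone, the result we know of is that
$\inp{p_1(M)\cup[\phi]}{[M]}>0$ when $M$ is compact and not
flat~\cite[Section~7]{CI}. We show that this single condition already
implies the other two, and does so locally.

\begin{theorem}\label{main1}
  Let $\phi$ be a closed $G_2$ structure on any $7$-manifold, and
  suppose that $W_{77}=0$.
  \begin{enumerate}[$(a)$]
  \item Then $W_{64}=0$ and $W_{27}=0$, so $g$ is locally conformally flat.
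  \item If $g$ is complete, in particular if $M$ is compact, then $\phi$
    is parallel and $g$ is flat.
  \end{enumerate}
\end{theorem}

Together with Ball's theorem, part $(a)$ gives the full local
classification of closed $G_2$ structures with $W_{77}=0$. Our proofs
do not use that theorem. There is also a quantitative version.

\begin{theorem}\label{main2}
  There is a universal constant $C_*$ with the following property. If
  $\phi$ is a closed $G_2$ structure and the closed ball $\mathbb B$ of
  radius $r$ about $p$ is compact, then the Riemannian curvature $R$
  satisfies
  \[
    |R|(p)\leqslant C_*\Bigl(r^{-2}+\sup_{\mathbb B}|W_{77}|
    +\sup_{\mathbb B}|DW_{77}|^{2/3}\Bigr).
  \]
\end{theorem}

The idea is to evaluate the Bianchi identities on complex two-planes on
which the cross product vanishes. One further differentiation gives the
algebraic relation~\eqref{III} between $\tau$ and $D\tau$. These planes
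form a projective five-fold, and $\tau$ defines a hyperplane section of
it. The relation says that a certain $2\times2$ determinant or the
tensor $W_{64}$ vanishes on that section. This leaves four cases, each
of which reduces to a small computation.

Sections~\ref{sec:alg} and~\ref{sec:curv} contain the algebra and the
general curvature formulas. The equation $W_{77}=0$ is analysed in
section~\ref{sec:W77} and the theorems are deduced in
section~\ref{sec:proofs}. The examples of section~\ref{sec:ex} show
that Theorem~\ref{main1} is sharp.

\section{The fundamental three-form and its null planes}\label{sec:alg}

Let $V=\mathbb R^7$ carry the form
$\phi=e^{127}+e^{347}+e^{567}+e^{135}-e^{245}-e^{146}-e^{236}$ and the
cross product $\inp{X\times Y}Z=\phi(X,Y,Z)$. A repeated $e_i$ is
summed over an orthonormal basis. We identify vectors with one-forms,
and two-tensors with endomorphisms by $\beta(X,Y)=\inp{\beta X}Y$. For
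two-forms, $\inp{X\wedge Y}\beta=\beta(X,Y)$. Everything is extended
complex multilinearly. A symmetric tensor $S$ acts on forms as a
derivation, written $S\cdot{}$. We write $S\equiv S'$ if $S-S'$ is a
multiple of $g$, that is, if the two quadratic forms agree on complex
null vectors.

Put $L_XY=X\times Y$ and $\kappa(X\wedge Y)=X\times Y$. Then $\kappa$
is adjoint to $L$ and $\kappa L_X=3X$. The projection onto
$\g=\ker\kappa$ is $\pi\beta=\beta-\frac13L_{\kappa\beta}$. The
standard contraction identities~\cite{Br} give
\begin{gather}
  X\times(Y\times Z)+(X\times Y)\times Z
  =2\inp XZY-\inp XYZ-\inp YZX,\label{cross}\\
  [L_X,L_Y]=3X\wedge Y-2L_{X\times Y},\qquad
  \kappa(S\cdot L_X)=(\tr S)X-SX,\label{comm}\\
  *\phi(X,Y,\beta)=\inp{X\times Y}{\kappa\beta}-\beta(X,Y).\label{psi}
\end{gather}

Every $T\in\g$ annihilates a unit vector $n$. For any such $n$, the
space $n^\perp$ splits into $L_n$-invariant planes $\Pi_i$ with
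\begin{equation}\label{normal}
  T=\theta_iL_n\ \text{on }\Pi_i,\qquad \theta_1+\theta_2+\theta_3=0 .
\end{equation}
Call $T\neq0$ \emph{special} if $T=\pi(v\wedge v')$ for some
$v,v'\in V$. This is the negative type of~\cite{Ball2}. Then
$T=3\theta\,\pi(\ell_1\wedge\ell_2)$, where $\theta>0$ and
$\ell_1,\ell_2$ is an orthonormal basis of a plane $\Pi$. With
$n=\ell_1\times\ell_2$ and $\Pi_1=\Pi$ we have
$(\theta_i)=(2\theta,-\theta,-\theta)$.

For any $T\in\g$ and $v\in V$, define a symmetric tensor by
$H_v(X,X)=\frac12v(X\times TX)$. If $v\ne0$, its restriction to
$v^\perp$ represents the first component of $T$ in
$\g=\mathfrak{su}(3)\oplus\pi(v\wedge V)$. This restriction is thus
traceless and Hermitian for the complex structure $L_v/|v|$. It
vanishes exactly when $T\in\pi(v\wedge V)$.

A \emph{null pair} consists of independent $x,y\in V_{\mathbb C}$ with
$x\times y=0$. Its span $E$ is isotropic, and we put
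$\alpha=x\wedge y\in\g^{\mathbb C}$. The group $G_2^{\mathbb C}$ is
transitive on null pairs, and $x,\alpha$ are highest weight vectors of
weights $(1,0)$ and $(0,1)$. Hence the $V_{64}$ component of a tensor
in $V\otimes\g$ is zero exactly when the tensor vanishes on all
$x\otimes\alpha$. From the model $x=e_1-ie_2$, $y=e_3+ie_4$,
$z=-\frac12(e_5+ie_6)$, $e_0=-ie_7$ we see that
$E\times E^\perp\subset E$, and that there are $z,e_0\in E^\perp$ with
\begin{equation}\label{table}
  \begin{gathered}
    x\times z=0,\quad z\times y=x,\quad L_x=2z\wedge y+e_0\wedge x,\\
    e_0\times x=x,\quad e_0\times y=-y,\quad e_0\times z=-z.
  \end{gathered}
\end{equation}
A null vector $x\ne0$ has $L_x^2=x\otimes x$, and
$\ker L_x=x\times x^\perp$ has dimension three. So $x$ extends to a
null pair with $v(y)\ne0$ whenever $v\times x\notin\mathbb Cx$.

Given $T\in\g$, a symmetric $S$, and $X,Y\in E$, set
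\begin{gather*}
  t=T(x,y),\qquad \gamma_{XY}=X\times TY,\qquad k(S)=\kappa(S\cdot\alpha),\\
  J(S)=\inp{k(S)}{Tx}=S(x,\gamma_{xy})-S(y,\gamma_{xx}).
\end{gather*}
Note that $k(g)=0$.

\begin{lemma}\label{lem:alg}
  For $X,Y\in E$ and $Z\in V_{\mathbb C}$ the following hold.
  \begin{enumerate}[$(a)$]
  \item $k(S)\perp E$, $\ k(S)\times X=2\alpha SX$,
    $\ (S\cdot\alpha)X=\alpha SX$, $\ \alpha TX=-tX$ and
    $(Tx\wedge Ty)X=tTX$.
  \item $\gamma_{XY}=\gamma_{YX}$, $\ 2Tx\times Ty=-k(T^2)$ and $J(T^2)=0$.
  \item $x\times T(y\times Z)-y\times T(x\times Z)=2(T\alpha+\alpha T+t)Z$.
  \item If $t=0$ then $\gamma_{XY}\in E$. If $T\neq0$ and $x$ is a
    generic null vector, then $(x,x\times Tx)$ is a null pair with $t=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part $(a)$ follows from the definitions and~\eqref{cross}. For $(b)$,
  apply the derivation $T$ once and twice to $X\times Y=0$. The left
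  side of $(c)$ is
  $x\times(Ty\times Z)-y\times(Tx\times Z)+[L_x,L_y]TZ$.
  By~\eqref{cross} the first two terms give $(2T\alpha+2t-\alpha T)Z$,
  and the last is $3\alpha TZ$. If $t=0$ then $TE\subset E^\perp$,
  which gives the first claim of $(d)$. For the second, only
  independence needs proof. But $x\times Tx\in\mathbb Cx$ means
  $T(x,\ker L_x)=0$, and this holds for all null $x$ only if $T=0$.
\end{proof}

The planes $E$ form the adjoint variety of $G_2$, a smooth five-fold in
$\mathbb P(\g^{\mathbb C})$. Its Picard group is generated by
$\cO(1)=\Lambda^2E^*$, and $H^0(E^*)=V_{\mathbb C}$ by the Borel--Weil
theorem. For $T\neq0$ the hyperplane section $\cY=\{t=0\}$ is therefore
reduced and irreducible. In particular, a section of a vector bundle
which vanishes on $\cY$ is divisible by $t$.

\begin{lemma}\label{lem:rank}
  Let $0\neq T\in\g$ and let $S$ be a real symmetric tensor. Suppose
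  $S|_E$ is degenerate for all $E\in\cY$. Then one of the following holds:
  \begin{enumerate}[\upshape(i)]
  \item $S\equiv0$;
  \item $S\equiv\pm\ell\otimes\ell$, where $0\ne\ell\in V$ and
    $T\notin\pi(\ell\wedge V)$;
  \item $T$ is special and $S\in S^2\Pi+\mathbb Rg$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $T\in\pi(\ell\wedge V)$ then $\ell\otimes\ell$ falls under (iii).
  So it suffices to show that (iii) holds or that
  $S\equiv\pm\ell\otimes\ell$ for some $\ell\in V$. Assume $S\not\equiv0$.

  Suppose first that $T$ is not special. At a singular point $\alpha$
  of $\cY$ we would have $T\perp[\g,\alpha]$, so $T$ would commute with
  $\alpha$ and $\bar\alpha$. These generate the complexified
  $\mathfrak{su}(2)$ fixing an associative three-plane $U$. Its
  centralizer $\pi(\Lambda^2U)$ consists of zero and special elements.
  Hence $\cY$ is smooth, and $\cO(1)$ generates its Picard group by the
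  Lefschetz theorem.

  By Lemma~\ref{lem:alg}$(d)$, $S|_E$ has generic rank one on $\cY$.
  Its kernel is a saturated subsheaf of $E$, hence a line bundle
  $\cO(-m)$. No non-zero vector lies in all planes of $\cY$, so
  $m\geqslant1$. We obtain a section $\ell$ of $E(m)=E^*(m-1)$ which
  vanishes only in codimension at least two. Then $S|_E=f\ell^2$ with
  $0\ne f\in H^0(\cY,\cO(2-2m))$. Thus $m=1$ and $f$ is constant.
  Taking $y=x\times Tx$ shows that $S(x,x)$ is the square of a rational
  function on the null cone. The cone is normal, so this function is a
  linear form. It is real or imaginary because $S$ is real.

  Now let $T$ be special and let $\ell\in\Pi$ be a unit vector. Take
  $x$ and $y$ in the $i$ and $-i$ eigenspaces of $L_\ell$, with
  $\inp xy=0$. This is a null pair with $t=0$. So
  $S(x,x)S(y,y)=S(x,y)^2$ in the factorial ring
  $\mathbb C[x,y]/(\inp xy)$. Comparing bidegrees of prime factors
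  gives $S(x,x)=\mu(x)^2$, $S(y,y)=\bar\mu(y)^2$ and
  $S(x,y)=\pm\mu(x)\bar\mu(y)$ for a linear form $\mu$. Thus some
  $S-sg$ has rank at most one on $\ell^\perp$. Restriction to
  $\Pi^\perp$ shows that $s$ is independent of $\ell$, so we may take $s=0$.

  If $S$ vanishes on $\Pi^\perp$, the rank condition gives
  $S\in S^2\Pi$. Otherwise choose $u\in\Pi^\perp$ with $S(u,u)=\pm1$.
  Then $S\mp Su\otimes Su$ vanishes on each $\ell^\perp$. These
  hyperplanes cover $V$, so $S=\pm Su\otimes Su$.
\end{proof}

\section{Curvature of closed $G_2$ structures}\label{sec:curv}

Let $\phi$ be closed, with $d{*\phi}=\tau\wedge\phi$. Put
$T=\frac16\tau\in\g$ and $B_X=D_XT$. We use the following facts
from~\cite[Sections~3, 4 and~6]{CI}, rewritten in terms of $T$; see
also~\cite{Br}.

The Levi-Civita connection is $D_X+L_{TX}$, so $D$ has torsion
$-T(X\times Y)$. By~\eqref{comm}, its curvature $\bar R$ is related to
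$R$ by
\begin{equation}\label{RR}
  R(X,Y)=\bar R(X,Y)+3TX\wedge TY
  +L_{B_XY-B_YX-T^2(X\times Y)-2TX\times TY}.
\end{equation}
The tensor $B$ lies in $V_{64}+V_{27}\subset V\otimes\g$. Thus there is
a traceless symmetric $H$ with
\begin{equation}\label{H}
  B_{e_i}e_i=0,\qquad e_i\wedge B_{e_i}=H\cdot\phi .
\end{equation}
One has
\begin{equation}\label{ric}
  \begin{gathered}
    dT=(H-T^2)\cdot\phi,\qquad \Ric=-6H-12T^2-6|T|^2g,\\
    \inp{R(L_\cdot)}{L_\cdot}\equiv6H-15T^2,
  \end{gathered}
\end{equation}
and $*d(\tau^3)$ is a non-zero multiple of $\inp H{T^2}$. Finally,
$W_{64}=0$ if and only if $B\in V_{27}$, and $W_{27}=0$ if and only if
$H\equiv\frac74T^2$.

\begin{lemma}
  For all vectors $X$ and all null vectors $x$,
  \begin{gather}
    D_{e_i}(H+2T^2)(e_i,X)+\tr\bigl((H+2T^2)L_XT\bigr)=\tfrac12X|T|^2,
    \label{div}\\
    D_{e_i}(H-T^2)(x,x\times e_i)=0.\label{curl}
  \end{gather}
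\end{lemma}
\begin{proof}
  Equation~\eqref{div} is the contracted Bianchi identity for $\Ric$,
  written in terms of $D$.

  Let $A=H-T^2$. By~\eqref{table}, the closed form $\chi=A\cdot\phi$
  takes the values $-A(x,x)$, $2A(x,y)$, $2A(x,z)$, $-A(x,e_0)$ on
  $(x,y,z)$, $(x,y,e_0)$, $(x,z,e_0)$, $(y,z,e_0)$. The formula for
  $L_x$ then shows that the derivative terms of $d\chi(x,y,z,e_0)$ add
  up to the left side of~\eqref{curl}. The torsion terms are
  \[
    \chi(Tx,y,z)+\chi(Tx,x,e_0)+\chi(Ty,x,z)-\chi(Tz,x,y).
  \]
  Now $x\wedge y\wedge z\wedge e_0$ has highest weight $(2,0)$, and
  $V_{27}$ occurs once in $\g\otimes S^2V$. So this sum is a universal
  multiple of $A(Tx,x)$. It vanishes when $x,y,z$ are eigenvectors of
  $T$, because the eigenvalue of $x=z\times y$ is the sum of the other
  two. Hence the multiple is zero.
\end{proof}

Parallel transport for $D$ preserves null pairs. An identity valid for
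all null pairs may therefore be differentiated with $x,y$ held
parallel. Define a vector $c$ and a tensor $\Sigma$ by
\[
  c(X)=D_Xt=\inp{B_X}\alpha,\qquad \Sigma=H+\tfrac54T^2 .
\]
Contracting the second equation of~\eqref{H} with $\alpha$ and with
$x\wedge L_x$ gives
\begin{equation}\label{Bxy}
  B_xy-B_yx=k(H)-c,\qquad 2H(x,x)=\inp{B_{e_i}x}{e_i\times x}.
\end{equation}

\begin{lemma}\label{lem:R}
  We have $R(\alpha)=W_{77}(\alpha)+h\cdot\alpha+L_{k(G)-c}$, where
  $h\equiv\frac34\Sigma+\frac94T^2$ and $G=H+\frac12T^2-\frac13h$.
\end{lemma}
\begin{proof}
  Equations~\eqref{RR} and~\eqref{Bxy} give
  $\kappa R(\alpha)=3k(H+\frac12T^2)-3c$. Since
  $S^2\g=V_{77}+V_{27}+V_1$, there is a symmetric $h$ with
  $\pi R(\beta)=W_{77}(\beta)+\pi(h\cdot\beta)$ for $\beta\in\g$. It
  remains to find $h$.

  Put $\beta_i=e_i\wedge x-\frac13L_{e_i\times x}$. The first Bianchi
  identity and~\eqref{psi} give
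  $\inp{R(e_i,x)}{L_{e_i\times x}}=-\Ric(x,x)$. Using
  $L_x^2=x\otimes x$ and~\eqref{ric}, we get
  \begin{align*}
    \textstyle\sum\inp{R(\beta_i)}{\beta_i}
    &=-\tfrac13\Ric(x,x)-\tfrac19\inp{R(L_x)}{L_x}
    =\bigl(\tfrac43H+\tfrac{17}3T^2\bigr)(x,x),\\
    \textstyle\sum\inp{h\cdot\beta_i}{\beta_i}
    &=\bigl(5-\tfrac{10}3+\tfrac19\bigr)h(x,x).
  \end{align*}
  The left sides are equal, as $W_{77}$ does not contribute. So
  $h\equiv\frac34H+\frac{51}{16}T^2$.
\end{proof}

\section{Closed $G_2$ structures with $W_{77}=0$}\label{sec:W77}

Throughout this section $d\phi=0$ and $W_{77}=0$.

\subsection{The Bianchi identities}

For a field of symmetric tensors write
$\cu S=(D_yS)(x,x)-(D_xS)(x,y)$. Set
\begin{gather*}
  I=c(Tx),\qquad \Lambda=I+\inp{B_x}{[T,\alpha]},\qquad J=J(H)=J(\Sigma),\\
  N=\tfrac94\Sigma-\tfrac34T^2,\qquad K=-\tfrac34\Sigma+6T^2 .
\end{gather*}
Thus $\Lambda$ is the derivative of $c(x)$ when the pair $(x,y)$ is
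moved by $\exp(sT)$. Differentiating $T^2(X,Y)=-\inp{TX}{TY}$ and
using~\eqref{Bxy} gives
\begin{equation}\label{cuT}
  \cu T^2=\Lambda-3I+2J.
\end{equation}

\begin{proposition}
  For every null pair and all $X,Y\in E$,
  \begin{gather}
    (D_Xc)(Y)=-\tfrac52c(\gamma_{XY})+tK(X,Y),\label{I}\\
    5\cu\Sigma=17I-7\Lambda-14J,\label{II}\\
    20\,c(\alpha\Sigma x)=t\,(66\Lambda-176I+87J).\label{III}
  \end{gather}
\end{proposition}
\begin{proof}
  Let $\rho=R(\alpha)-3Tx\wedge Ty$. By~\eqref{RR} and the symmetry of
  $R$, we have $\rho=\inp{\bar R(\cdot,\cdot)}\alpha$ and
  $\pi\rho=\bar R(x,y)$. Since $N\equiv2G+h$, Lemmas~\ref{lem:alg}
  and~\ref{lem:R} give, for $X\in E$,
  \begin{gather}
    \kappa\rho=3k(H+T^2)-3c,\qquad
    \rho X=X\times c+\alpha NX-3tTX,\label{rho}\\
    \bar R(x,y)X=\tfrac14\alpha(\Sigma-T^2)X-3tTX.\label{Rbar}
  \end{gather}
  The second Bianchi identity for $D$ reads
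  \begin{equation}\label{bianchi}
    e_i\wedge D_{e_i}\rho=e_i\wedge L_{T\rho e_i}.
  \end{equation}

  Insert $x,y$ in~\eqref{bianchi}. As $\rho(x,y)=-3t^2$, the result is
  \[
    D_x(\rho y)-D_y(\rho x)-6tc=x\times T\rho y-y\times T\rho x .
  \]
  Write $\alpha NX=-\frac12X\times k(N)$. By Lemma~\ref{lem:alg}$(c)$
  the right side is $(T\alpha+\alpha T+t)(2c-k(N))-3tk(T^2)$. Expanding
  the left side and using $K=N+3T^2-3H$, we find
  \begin{multline}\label{B}
    y\times D_xc-x\times D_yc=5(T\alpha+t)c-tk(K)\\
    +\alpha\bigl((D_yN)x-(D_xN)y+2Tc-Tk(N)\bigr).
  \end{multline}
  Lemma~\ref{lem:alg}$(c)$ also gives $2(\alpha T+t)z=-\gamma_{xx}$. So
  the inner product of~\eqref{B} with $z$ is~\eqref{I} for $X=Y=x$. The
  Ricci identity gives
  $(D_xc)(y)-(D_yc)(x)=\inp{[\bar R(x,y),T]}\alpha$. This vanishes
  by~\eqref{Rbar}, because $\alpha S$ is traceless on $E$ for symmetric
  $S$. Now~\eqref{I} follows by polarization.

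  Next evaluate the Ricci identity
  $D^2_{X,Y}T-D^2_{Y,X}T=[\bar R(X,Y),T]+B_{T(X\times Y)}$ on the
  bivector $L_x$. This gives
  $(D_{e_i}c)(x\times e_i)=\inp{\bar R(L_x)}{[T,\alpha]}+3I$. The
  formula for $\kappa\rho$ is linear in $\alpha$, so it extends to all
  of $\g$. Also $\inp{\kappa(S\cdot[T,\alpha])}x=-J(S)$. Hence
  \begin{equation}\label{ricci}
    (D_{e_i}c)(x\times e_i)=6I-3\Lambda-3J.
  \end{equation}
  Contract~\eqref{bianchi} with $*\phi(x,\cdot,\cdot,\cdot)$.
  By~\eqref{psi}, \eqref{H} and~\eqref{rho}, the left side becomes
  \[
    \inp{x\times e_i}{D_{e_i}\kappa\rho}-\inp{D_{e_i}(\rho x)}{e_i}
    =\cu(6H+6T^2-N)-2(D_{e_i}c)(x\times e_i)+3I .
  \]
  The right side becomes $-2\tr(L_xT\rho)=-2\inp{Tx}{\kappa\rho}=6I-6J$.
  Therefore $\cu(\frac{15}4\Sigma-\frac34T^2)=15I-6\Lambda-12J$.
  With~\eqref{cuT} this is~\eqref{II}.

  Finally, the inner product of~\eqref{B} with $Tx$ is
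  \[
    (D_yc)(\gamma_{xx})-(D_xc)(\gamma_{xy})
    =5c(\alpha T^2x)+t(\cu N+3I+3J).
  \]
  By~\eqref{Bxy}, $D_y\gamma_{xx}-D_x\gamma_{xy}=x\times c+2\alpha Hx$.
  So differentiating~\eqref{I} shows that $(D^2_{y,x}c-D^2_{x,y}c)(x)$ equals
  \[
    c\bigl(\alpha(K-5H-\tfrac{25}2T^2)x\bigr)
    +t\bigl(\cu(K-\tfrac52N)-\tfrac{15}2(I+J)\bigr).
  \]
  By the Ricci identity and~\eqref{Rbar}, it also equals
  $\frac14c(\alpha(\Sigma-T^2)x)-3t\Lambda$. Thus
  \[
    6c(\alpha\Sigma x)=t\bigl(-\tfrac{51}8\cu\Sigma+\tfrac{63}8\cu T^2
    -\tfrac{15}2(I+J)+3\Lambda\bigr).
  \]
  Substituting~\eqref{cuT} and~\eqref{II} gives~\eqref{III}.
\end{proof}

\subsection{The degenerate cases}

On $\cY$, equation~\eqref{III} says that the vector $\alpha c\in E$
lies in the kernel of $\Sigma|_E$. So either $c|_E=0$ throughout $\cY$,
or Lemma~\ref{lem:rank} applies to $\Sigma$. We exclude its three
alternatives in turn.

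\begin{lemma}\label{lem:zero}
  There is no non-empty open set on which $T\neq0$ and $\Sigma\equiv0$.
\end{lemma}
\begin{proof}
  On such a set $H=-\frac54T^2-\frac5{14}|T|^2g$ and $J=0$.
  Then~\eqref{II} and~\eqref{III} give $I=0$. Fix a point and write $T$
  as in~\eqref{normal}. The equations $I=0$, \eqref{H} and~\eqref{div}
  are affine in $B$. They therefore also hold for the average of $B$
  over the corresponding maximal torus. This average has the form
  \[
    B_nX=\theta_i'\,n\times X,\qquad
    B_X=\pi\bigl(n\wedge(a_iX+b_i\,n\times X)\bigr),\qquad X\in\Pi_i,
  \]
  with $\sum\theta_i'=0$. Note that $B_Xn=\frac23(a_iX+b_i\,n\times X)$.

  If $x=\sum x_i$ with $x_i\in\Pi_i\otimes\mathbb C$, then
  $I=n(y)\sum b_i\theta_i\inp{x_i}{x_i}$. So $b=b_i\theta_i$ is
  independent of $i$. Evaluating~\eqref{H} on $(n,X,n\times X)$ gives
  \[
    \theta_i'-\tfrac43b_i=\tfrac52\theta_i^2-\tfrac{15}{14}|T|^2,
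  \]
  and so $\sum b_i=\frac{15}{28}|T|^2$. Put
  $\sigma=\theta_1\theta_2\theta_3$. Since
  $\sigma\sum b_i=-\frac12b|T|^2$, we get $b=-\frac{15}{14}\sigma$ and
  $\sum\theta_i\theta_i'=4b+\frac{15}2\sigma=\frac{45}{14}\sigma$.

  Equation~\eqref{div} with $X=n$ is
  $\frac34(6\sigma-4b)=\frac{12}7\sum\theta_i\theta_i'$, that is,
  $\frac{54}7\sigma=\frac{270}{49}\sigma$. Hence $\tau^3=0$ on the open
  set. Then $\inp H{T^2}=0$, so $T^2\equiv0$. Since $Tn=0$, this
  forces $T=0$.
\end{proof}

\begin{lemma}\label{lem:one}
  There is no non-empty open set on which $\Sigma$ satisfies {\upshape(ii)}
  of Lemma~\ref{lem:rank} and $c|_E$ is not identically zero on $\cY$.
\end{lemma}
\begin{proof}
  Write $\Sigma\equiv\varepsilon\ell\otimes\ell$ locally, with $\ell$
  smooth and $\varepsilon=\pm1$. By~\eqref{III} there is a section $t'$
  of $\cO(1)$, depending smoothly on the point, such that
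  \begin{equation}\label{wedge}
    \ell(x)c(y)-\ell(y)c(x)=tt',\qquad
    66\Lambda-176I+87J=20\varepsilon\ell(x)t'.
  \end{equation}
  Take a generic null $x\perp\ell$ and put $y=x\times Tx$. Then
  $\ell(y)=2H_\ell(x,x)\ne0$, $\,t=c(x)=0$ and
  $J=-\varepsilon\ell(y)^2$. These planes form a four-dimensional
  family, which is dense in $\cY$. So $c(y)\neq0$ for generic $x$.

  Apply $D_x$ to the first equation of~\eqref{wedge} and evaluate at
  such a pair. Since $(D_xc)(x)=-\frac52c(y)$ by~\eqref{I}, we get
  $(D_x\ell)(x)=-\frac52\ell(y)$. Hence $\cu\Sigma=-\frac52J$,
  and~\eqref{II} becomes $17I=7\Lambda+\frac32J$. Together with
  $176I=66\Lambda+87J$, this gives $\Lambda=\frac{243}{22}J$.

  Now differentiate the same equation along the action of $\exp(sT)$,
  which preserves $t$. The result is
  \[
    \ell(Tx)c(y)=\ell(y)\Lambda=-\tfrac{243}{22}\varepsilon\ell(y)^3 .
  \]
  The outer terms are polynomials in $x$, so they agree for all null
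  $x\perp\ell$. Thus $H_\ell$ is a multiple of $g$ on
  $\{\ell,T\ell\}^\perp$. This subspace meets every complex line of
  $\ell^\perp$ non-trivially. Being Hermitian and traceless on
  $\ell^\perp$, the tensor $H_\ell$ vanishes there. This contradicts
  $T\notin\pi(\ell\wedge V)$.
\end{proof}

\begin{lemma}\label{lem:special}
  There is no non-empty open set on which $T$ is special and
  $\Sigma\equiv S$ with $S\in S^2\Pi$.
\end{lemma}
\begin{proof}
  \emph{Reduction to $2\times2$ matrices.} Let $U=\Pi+\mathbb Rn$ and
  $j=L_n|_U$. Let $X'$ be the component of $X$ in $U^\perp$, and let a
  dot denote $D_n$. Endomorphisms of $\Pi$ are extended by zero. We
  write them as $F=F_0+F_1j+F_2$, with $F_0,F_1$ real and $F_2$
  traceless symmetric. Then $F_2j=-jF_2$. Put
  $F_2\cdot F_2'=\frac12\tr F_2F_2'$.

  Fix a point and rescale $\phi$ by a constant so that $\theta=1$
  there. Equations~\eqref{H}, \eqref{div}, \eqref{curl}, \eqref{II}
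  and~\eqref{III} are affine in the first derivatives of $\theta$,
  $\Pi$ and $S$. The subgroup of $G_2$ which fixes $n$ and acts by
  $\pm1$ on $\Pi$ preserves $T$ and $S$. We may therefore replace these
  derivatives by their averages over this subgroup. This leaves
  $\dot\theta$ and $\dot S:=(D_nS)|_\Pi$ unchanged, and removes the
  derivatives of $\theta$ and $S|_\Pi$ along $n^\perp$. For
  $\ell\in\Pi$, the component of $D_X\ell$ in $\Pi^\perp$ becomes
  \[
    -\inp{PX}\ell\, n-(Qj\ell)\times X'
  \]
  for some $P,Q\in\operatorname{End}\Pi$. Consequently
  \begin{equation}\label{Bspecial}
    B_X=3\pi\Bigl(\dot\theta\,n(X)\,\ell_1\wedge\ell_2+jPX\wedge n
    +\textstyle\sum_a\ell_a\wedge(Q\ell_a\times X')\Bigr).
  \end{equation}
  For a constant linear combination $F$ of $S$ and
  $\theta^2\mathrm{id}_\Pi$,
  \begin{multline}\label{DF}
    (D_XF)(Y,Z)=n(X)\dot F(Y,Z)-F(PX,Y)n(Z)-F(PX,Z)n(Y)\\
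    -\phi(QjFY,X',Z')-\phi(QjFZ,X',Y').
  \end{multline}
  We repeatedly use the following case of~\eqref{cross}:
  $a\times(b\times w)=-(a\times b)\times w-\inp abw$ for $a,b\in U$ and
  $w\in U^\perp$.

  Write $x=\xi+x'$, $y=\eta+y'$ and
  $\omega=\xi\times\eta=-x'\times y'$. Abbreviate
  $[F]=\inp{F\xi}\omega$. If $\xi$ is not null, $\ker L_x$ projects
  isomorphically onto $U_{\mathbb C}$. So $(\xi,\eta)$ ranges over a
  dense set, and $[F]$ determines $F\in\operatorname{End}\Pi$. We have
  $t=3n(\omega)$, and~\eqref{Bspecial} gives
  \[
    \tfrac13c(X)=\dot\theta\,n(X)n(\omega)+\inp{PX}\omega
    +\phi(Q\xi,X',y')-\phi(Q\eta,X',x').
  \]
  The vectors $\gamma_{xx}$, $\gamma_{xy}$ and $\alpha Sx$ have the same
  $\Pi$-components as $-2n(\xi)\xi$, $-n(\xi)\eta-n(\eta)\xi$ and
  $n(\omega)jS\xi$. Put $C=P-Q-\dot\theta$. These formulas
  and~\eqref{DF} give
  \begin{equation}\label{list}
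    \begin{gathered}
      c(x)=3[C],\quad I=3[2Pj+jQ],\quad \Lambda=6[Cj-jC],\quad J=[jS],\\
      c(\alpha Sx)=t[CjS],\qquad \cu S=[-j\dot S-3QjS+j(SP-2P^*S)].
    \end{gathered}
  \end{equation}

  \emph{The equations.} Since
  $T^2=\theta^2(n\otimes n-3\,\mathrm{id}_\Pi-g)$ and $H$ is traceless,
  \[
    H=\hat H+h_0g,\quad
    \hat H=S+\tfrac{15}4\theta^2\mathrm{id}_\Pi-\tfrac54\theta^2n\otimes n,
    \quad h_0=-\tfrac27S_0-\tfrac{25}{28}\theta^2 .
  \]
  Evaluate~\eqref{H} on one vector of $U$ and two of $U^\perp$.
  By~\eqref{Bspecial} this yields
  \begin{equation}\label{HU}
    \hat H+3h_0\,\mathrm{id}_U
    =-P-\dot\theta\,n\otimes n-6Q+4Q_0\,\mathrm{id}_U+4Q_1j .
  \end{equation}
  The skew part gives $P_1+2Q_1=0$.

  In~\eqref{list} the matrices of $\Lambda$ and $J$ are traceless, and
  that of $\cu S$ has trace $3\tr CjS$. So the traces of~\eqref{II}
  and~\eqref{III} give $\frac{17}5\tr I=-\frac{132}5\tr I$. Thus
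  $2P_1+Q_1=0$, and $P,Q,C$ are symmetric. Solving~\eqref{HU} now gives
  \begin{equation}\label{PQ}
    \begin{gathered}
      7Q=-S-C-5,\qquad 7\dot\theta=2S_0-4C_0+\tfrac{15}2,\\
      7P_0=S_0+2C_0+\tfrac52,\qquad 7P_2=6C_2-S_2 .
    \end{gathered}
  \end{equation}
  Hence $7I=3[j(S+3C_0-13C_2)]$ and $\Lambda=-12[jC_2]$. Put
  $\Delta=S_0^2-S_2\cdot S_2$. Equations~\eqref{III} and~\eqref{II} give
  \begin{align}
    140(C_0S_0-C_2\cdot S_2)&=81S_0-1584C_0,\label{a0}\\
    140(C_0S_2-S_0C_2)&=81S_2+1320C_2,\label{a2}\\
    7\dot S_0&=2\Delta+C_0S_0-9C_2\cdot S_2
    +\tfrac{219}{10}S_0-\tfrac{153}5C_0,\label{b0}\\
    7\dot S_2&=C_0S_2-9S_0C_2+\tfrac{219}{10}S_2+15C_2.\label{b2}
  \end{align}

  From $n=\ell_1\times\ell_2$ we get $D_Xn=PX-2Q_0X'$. Use this
  and~\eqref{DF} in~\eqref{div} with $X=n$:
  \[
    -\tfrac27\dot S_0-\tfrac{30}7\dot\theta
    -\tr\bigl((S-\tfrac94)(P+2)\bigr)+\tfrac32P_0-6Q_0=6\dot\theta .
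  \]
  Also $H-T^2\equiv F-\frac94\theta^2n\otimes n$ with
  $F=S+\frac{27}4\theta^2\mathrm{id}_\Pi$. For $\xi\in\Pi_{\mathbb C}$,
  equation~\eqref{curl} says that
  $\inp{(\dot Fj+FPj+4QjF+\frac94Pj)\xi}\xi$ is a multiple of
  $\inp\xi\xi$. So
  $\dot S_2=-F_0(P_2+4Q_2)-(P_0-4Q_0)S_2-\frac94P_2$. By~\eqref{PQ},
  these two equations are
  \begin{align}
    7\dot S_0&=-7\Delta-14C_0S_0-42C_2\cdot S_2
    -\tfrac{291}2S_0+207C_0+108,\label{c0}\\
    7\dot S_2&=-6C_0S_2-2S_0C_2+\tfrac{27}2S_2-27C_2.\label{c2}
  \end{align}
  Subtract~\eqref{c0} from~\eqref{b0}, and remove the term linear in
  $C_0$ by~\eqref{a0}. Subtract~\eqref{c2} from~\eqref{b2}. This gives
  \begin{gather}
    3\Delta+12C_0S_0+4C_2\cdot S_2+\tfrac{207}4S_0=36,\label{d0}\\
    C_0S_2-S_0C_2=-\tfrac65S_2-6C_2.\label{d2}
  \end{gather}

  \emph{The case $S_2\neq0$ on an open set.} By~\eqref{a2} and~\eqref{d2},
  \[
    C_2=\lambda S_2,\qquad C_0=\lambda S_0-\tfrac{61}{120},\qquad
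    \lambda=-\tfrac{83}{720}.
  \]
  Then~\eqref{a0} reads
  $140(\lambda\Delta-\frac{61}{120}S_0)=81S_0-1584C_0$, so $\Delta$ is
  affine in $S_0$. Equation~\eqref{d0} becomes a quadratic equation for
  $S_0$ with leading coefficient $16\lambda\ne0$. This applies at every
  point, so the functions $S_0/\theta^2$ and $S_2\cdot S_2/\theta^4$ are
  locally constant. Thus
  $\dot S_2\cdot S_2=2\dot\theta\,S_2\cdot S_2$. By~\eqref{PQ}
  and~\eqref{c2}, this means $S_0=\frac{143}{960}$. It follows that
  $C_0<0$, and then that $\Delta<0$. The first three terms
  of~\eqref{d0} are now negative and the fourth is less than $8$, a
  contradiction.

  \emph{The case $S_2=0$ identically.} Write $s=S_0$.
  Equations~\eqref{a0} and~\eqref{d0} are
  \begin{equation}\label{last}
    (140s+1584)C_0=81s,\qquad 3s^2+\tfrac{207}4s+12C_0s=36 .
  \end{equation}
  So $s$ is a non-zero root of a fixed cubic, and $S_0/\theta^2$ is
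  locally constant. Putting $\dot S_0=2\dot\theta s$ in~\eqref{b0}
  gives $s(20s-69)=(90s-306)C_0$. Eliminating $C_0$, we get
  $280s^2+1473s-8451=0$. Hence $3<s<4$ or $-9<s<-8$. In the first case
  $C_0>0$ and $\frac{207}4s>36$. In the second,
  $3s^2+\frac{207}4s\leqslant-222$ and
  $12C_0s=972s^2/(140s+1584)\leqslant243$. Both
  contradict~\eqref{last}.
\end{proof}

\subsection{The covariant derivative of the torsion}

\begin{proposition}\label{prop:B}
  If $d\phi=0$ and $W_{77}=0$, then $B_X=\frac34\pi(T^2\cdot L_X)$ for all $X$.
\end{proposition}
\begin{proof}
  The claim is trivial in the interior of $\{T=0\}$. By continuity we
  may assume that $T$ has no zeros. Consider the open set where $c|_E$
  is not identically zero on $\cY$. There Lemma~\ref{lem:rank} applies
  to $\Sigma$. By Lemmas~\ref{lem:zero} and~\ref{lem:special},
  alternatives (i) and (iii) hold on closed nowhere dense subsets. By
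  Lemma~\ref{lem:one}, the open set is therefore empty.

  Hence $c|_E=t\,v|_E$ for a unique vector field $v$, which is real and
  smooth. So $B-v\otimes T$ lies in $V_{27}+V_7$, that is,
  \begin{equation}\label{Bv}
    B_X=v(X)T+\pi(S\cdot L_X+X\wedge u),\qquad c=tv+k(S)-\alpha u,
  \end{equation}
  with $S$ symmetric and defined modulo $g$. Equations~\eqref{H}
  and~\eqref{Bxy} give $u=-\frac14Tv$ and $H\equiv\frac73S+H_v$. Put
  \[
    S'=S-\tfrac34T^2+\tfrac13H_v .
  \]
  Since $c(\gamma_{xx})=2t(H_v+S)(x,x)$, equation~\eqref{I} becomes
  \begin{equation}\label{Dv}
    \operatorname{Sym}Dv+v\otimes v\equiv-\tfrac{27}4S'-\tfrac72H_v .
  \end{equation}
  If $v$ vanishes identically, then $u=0$ and $S\equiv\frac34T^2$, as
  claimed. So suppose that $v\ne0$ on an open set.

  \emph{Two relations on $\cY$.} Consider pairs with $t=0$, and put
  $p=v(\alpha T^2x)$. On $E$ we have $H_v(X,Y)=\frac12v(\gamma_{XY})$.
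  So Lemma~\ref{lem:alg}$(c)$ with $Z=Tx$ gives $J(H_v)=p$. Therefore
  \[
    \Lambda=0,\qquad I=J(S),\qquad J=\tfrac73I+p .
  \]
  Substitute~\eqref{Bv} in~\eqref{B} and take the coefficient of $y$.
  Substitute it also in~\eqref{ricci}. The results are
  \[
    2\cu S=\cu N-2I+\tfrac94J,\qquad 2\cu S-2v(\alpha Sx)=6I-3J .
  \]
  By~\eqref{cuT} and~\eqref{II}, $\cu N=\frac{99}{10}I-\frac{39}5J$.
  Eliminating $\cu S$ gives the first equation below. The second
  is~\eqref{III} divided by $t$:
  \[
    40v(\alpha Sx)=-81I-51p,\qquad 20v(\alpha\Sigma x)=27I+87p .
  \]
  Eliminate $I$, and then use $I=J(S')-\frac13p$. We obtain
  \begin{equation}\label{S'}
    v(\alpha S'x)=0,\qquad
    v\bigl(\alpha(54T^2-\tfrac{40}3H_v)x\bigr)=-81J(S')\qquad\text{on }\cY.
  \end{equation}
  When $v(x)=0\ne v(y)$, the first equation, applied to all bases of
  $E$, gives $S'(x,E)=0$.

  \emph{The form of $T$.} Suppose $T\in\pi(v\wedge V)$ at some point,
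  so that $T$ is special and $v\in\Pi$. Take a generic null
  $x\perp\Pi$ and a null pair with $v(y)\neq0$. Then $t=0$ and
  $v(\gamma_{xx})=2H_v(x,x)=0$. So $\gamma_{xx}\in\mathbb Cx$ and
  $J(S')=0$. By~\eqref{S'}, $T^2$ is a multiple of $g$ on $\Pi^\perp$.
  This is false, as its eigenvalues there are $0$ and $-\theta^2$.

  Thus $T\notin\pi(v\wedge V)$. For generic null $x\perp v$ and
  $y=x\times Tx$ we have $v(y)\ne0$, and so $S'(x,x)=0$. Hence
  $S'\equiv v\otimes v'+v'\otimes v$ for some $v'$. The first equation
  of~\eqref{S'} then gives $\pi(v\wedge v')\in\mathbb RT$, whence
  $v\wedge v'=0$. So $S'\equiv\mu\,v\otimes v$. On the same pairs
  $J(S')=-2\mu v(y)H_v(x,x)$, and~\eqref{S'} gives
  \begin{equation}\label{T2}
    T^2\equiv\bigl(\tfrac{20}{81}+3\mu\bigr)H_v\quad\text{on }v^\perp .
  \end{equation}

  Write $v=\nu n$ with $|n|=1$, and put $m=\mu\nu^2$ and $w=Tn$.
  By~\eqref{T2}, $T^2$ is Hermitian on $n^\perp$. Hence
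  $|Tw|^2=|T(n\times w)|^2=|n\times Tw|^2=|Tw|^2-|w|^4$, and $Tn=0$. In
  the normal form~\eqref{normal}, $H_v=\frac12\nu\theta_i$ on $\Pi_i$.
  So by~\eqref{T2} the $\theta_i$ are roots of one quadratic equation.
  They are therefore $(2\theta,-\theta,-\theta)$ with $\theta\neq0$,
  and the sum of the two roots gives
  \begin{equation}\label{q1}
    \tfrac{20}{81}\nu^2+2\nu\theta+3m=0 .
  \end{equation}

  \emph{The contradiction.} Now $u=0$, and we may take
  $S=\frac34T^2-\frac13H_v+m\,n\otimes n$. Equations~\eqref{Bv}
  and~\eqref{comm}, with $TD_Xn=-B_Xn$, give
  \[
    n\theta=\tfrac23\nu\theta-\tfrac32\theta^2,\qquad
    D_Xn=\begin{cases}
      \bigl(-\frac12\theta-\frac29\nu+\frac m{3\theta}\bigr)X,&X\in\Pi_1,\\[2pt]
      \bigl(-2\theta-\frac29\nu-\frac{2m}{3\theta}\bigr)X,&X\in\Pi_2+\Pi_3.
    \end{cases}
  \]
  Comparing the diagonal entries of~\eqref{Dv} on $\Pi_1$ and $\Pi_2$
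  gives $m=-\frac{27}4\theta^2$. Comparing those on $n$ and $\Pi_2$
  then gives
  \[
    n\nu=-\tfrac{11}9\nu^2+\tfrac34\nu\theta+\tfrac{729}{16}\theta^2 .
  \]
  Put $r=4\nu/(9\theta)$. Equation~\eqref{q1} is $5r^2+18r=81$, so $r$
  is locally constant. The equation $nr=0$ is $17r^2-9r=81$. These two
  quadratics have no common root.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{lemma}\label{lem:ode}
  Let $n\in V$ be a unit vector. If $T\colon\mathbb R\to\g$ satisfies
  $\dot T=\frac34\pi(T^2\cdot L_n)$ and $T(0)n=0$, then $T=0$.
\end{lemma}
\begin{proof}
  The equation preserves the Cartan subalgebra~\eqref{normal} through
  $T(0)$. There it reads $\dot\theta_i=-\frac32(\theta_i^2-\frac13f)$,
  where $f=\sum\theta_i^2$. Since $\sum\theta_i^4=\frac12f^2$, we get
  $\ddot f=\frac94f^2$. A solution of this equation which is positive
  somewhere blows up in finite forward or backward time.
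\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
  By Proposition~\ref{prop:B}, $B\in V_{27}$ and $H\equiv\frac74T^2$.
  Hence $W_{64}=0=W_{27}$.

  If $g$ is complete, the geodesics of the metric connection $D$ exist
  for all time. From any point follow one whose initial velocity is a
  unit vector $n\in\ker T$. In a $D$-parallel frame,
  Proposition~\ref{prop:B} and Lemma~\ref{lem:ode} give $T=0$. So
  $\phi$ is parallel and $R=W_{77}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
  For any closed $G_2$ structure, section~\ref{sec:curv} shows that
  $|B|+|T|^2$ is at most a universal multiple of $|R|$. It also shows
  that $R-W_{77}$ is the sum of a linear term $\mathcal L(B)$ and a
  term quadratic in $T$. The Ricci identity for $T$ and the second
  Bianchi identity thus form a first order system
  \begin{equation}\label{system}
    \begin{split}
      (D_XB)_Y-(D_YB)_X&=O(|T||R|),\\
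      e_i\wedge\mathcal L(D_{e_i}B)&=O(|DW_{77}|+|T||R|).
    \end{split}
  \end{equation}
  Its symbol at a real covector $\zeta\ne0$ is injective. Indeed, the
  first equation gives $B=\zeta\otimes\beta$. By Lemma~\ref{lem:R}, the
  second, evaluated on $(x,y,z;x,y)$, gives $\zeta(x)^2\beta(x,y)=0$
  for all null pairs. Hence $\beta=0$.

  Consider a sequence of closed structures $\phi_k$ on compact unit
  balls about points $q_k$. Suppose that $|R|\leqslant4$ and that
  $W_{77}$ and $DW_{77}$ tend uniformly to zero. We claim that
  \begin{equation}\label{limit}
    \bigl|B-\tfrac34\pi(T^2\cdot L_\cdot)\bigr|(q_k)\to0 .
  \end{equation}
  Pulling back by the exponential map bounds the injectivity radius
  from below. Fix $s>7$. There are harmonic coordinates on a ball of
  fixed size in which the metrics are uniformly equivalent to the
  Euclidean one and bounded in $W^{2,s}$, see~\cite{An}. Since $T$ and
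  $B$ are bounded, the $\phi_k$ are bounded in $W^{2,s}$. On a smaller
  ball so are suitable adapted frames. Interior elliptic estimates
  for~\eqref{system} then bound $B$ in $W^{1,s}$.

  Any subsequence therefore has a further subsequence along which
  $\phi_k$ converges in $C^1$ and weakly in $W^{2,s}$, while $B$
  converges uniformly. The limit is closed, has $W_{77}=0$ and
  satisfies~\eqref{system}. It is smooth by the following induction. If
  $B\in W^{l,s}$ and $\phi\in W^{l+1,s}$, then $\Ric\in W^{l,s}$. Hence
  $g$ and then $\phi$ lie in $W^{l+2,s}$, and~\eqref{system} gives
  $B\in W^{l+1,s}$. Proposition~\ref{prop:B} applies to the limit,
  which proves~\eqref{limit}.

  Now suppose the theorem fails for $C_*=k$ on a ball of radius $r_k$
  about $p_k$. Let $q_k$ maximize
  $(r_k-\operatorname{dist}(p_k,\cdot))^2|R|$, and rescale so that
  $|R|(q_k)=1$. On balls about $q_k$ whose radii tend to infinity, we
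  then have $|R|\leqslant4$, while $W_{77}$ and $DW_{77}$ tend to zero.
  The claim applies to any sequence of points at bounded distance from
  $q_k$. So~\eqref{limit} holds uniformly on balls of any fixed radius.

  Follow a $D$-geodesic from $q_k$ with unit initial velocity in
  $\ker T$, and write $T$ in a parallel adapted frame. A subsequence
  converges to a solution on $\mathbb R$ of the equation in
  Lemma~\ref{lem:ode}. So $T(q_k)\to0$ along this subsequence. Then
  $B(q_k)\to0$ by~\eqref{limit}, and hence $R(q_k)\to0$. This
  contradicts $|R|(q_k)=1$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
  Two of Ball's three conformally flat closed $G_2$
  structures~\cite{Ball1} have $\tau\neq0$. So the conclusion of
  Theorem~\ref{main1}$(a)$ cannot be improved to flatness. For the same
  reason, completeness is needed in $(b)$ and the term $r^{-2}$ is
  needed in Theorem~\ref{main2}.
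\end{example}

\begin{example}
  A compact manifold with holonomy $G_2$ has $\Ric=0$ and
  $W_{64}=W_{27}=0$, but $W_{77}\ne0$. So the other four curvature
  components, even taken together, cannot replace $W_{77}$ in either
  theorem.
\end{example}

\end{document}
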